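\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\test}{C_c^\infty(\Omega)}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Global multiplicity through maxima and minima]{Global Multiplicity for Singular Mixed Local-Nonlocal Problems through Maxima and Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhanya and Pramanik proved that the Dirichlet problem for
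\[
-\Delta_p u+(-\Delta_q)^s u=\la u^{-\delta}+u^r,
\]
with subcritical or critical $r$, has two positive solutions for every $\la$ below the existence threshold. We give a short, self-contained proof of their theorems under weaker hypotheses. Taking the minimum with a supersolution gives a strict mountain pass barrier. This replaces the Hopf-type comparison principle, the Sobolev versus H\"older theorem and all gradient regularity. In the critical case, taking the maximum with a bubble gives a path below the compactness level, without any expansion of the energy of a sum. The only regularity property used for multiplicity is that solutions are bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\tag{$P_\la$}\label{P}
\begin{aligned}
-\Delta_p u+(-\Delta_q)^s u&=\frac{\la}{u^\delta}+u^r \text{ in }\Om,\\
u>0\text{ in }\Om,\quad u&=0\text{ in }\R^N\setminus\Om,
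\end{aligned}
\end{equation}
on a smooth bounded domain $\Om\subset\R^N$, $N\ge2$. Throughout, $1<p,q<\infty$, $s,\delta\in(0,1)$, $\la>0$, and $r$ is a real number with
\[
\max\{p-1,q-1\}<r\le r^*:=\max\{p^*,q_s^*\}-1 .
\]
Here $p^*=\frac{Np}{N-p}$ and $q_s^*=\frac{Nq}{N-sq}$, each being $\infty$ if its denominator is not positive.

For the Laplacian with a concave-convex nonlinearity, Ambrosetti, Brezis and Cerami \cite{ABC} found a threshold for $\la$ below which there are two positive solutions and above which there is none. Such a statement is called global multiplicity. With a singular term in place of the concave one, it is due to Haitao \cite{H} for the Laplacian and to Giacomoni, Schindler and Tak\'a\v{c} \cite{GST} for the $p$-Laplacian. Biagi and Vecchi \cite{BV} treated the critical singular problem for $-\Delta+\epsilon(-\Delta)^s$. They found two solutions when $\epsilon$ and $\la$ are small, and global multiplicity when $N=3$ and $s<1/2$. A quasilinear concave-critical problem with small $\epsilon$ is studied in \cite{BBD}.

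Global multiplicity for \eqref{P} was proved by Dhanya and Pramanik \cite{DP}. They first show that one solution is a local minimizer of the energy. This takes $C^{1,\alpha}$ estimates up to the boundary, a Hopf-type strong comparison principle built on an auxiliary semipositone problem, and a Sobolev versus H\"older theorem for local minimizers. They then apply the mountain pass theorem, with the Ghoussoub--Preiss theorem for the case of zero altitude. In the critical case they also expand the energy of the sum of a solution and a bubble. We give a proof that needs none of these ingredients except the ordinary mountain pass theorem.

As in \cite{DP}, we work in $X=W_0^{1,p}(\Om)\cap W_0^{s,q}(\Om)$, whose elements vanish outside $\Om$. We write $L=-\Delta_p+(-\Delta_q)^s:X\to X^*$.

\begin{definition}
A solution of \eqref{P} is a function $u\in X$ such that $\operatorname{ess\,inf}_\omega u>0$ for all $\omega\Subset\Om$ and $\langle Lu,\varphi\rangle=\int_\Om(\la u^{-\delta}+u^r)\varphi\,dx$ for all $\varphi\in\test$.
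\end{definition}

\begin{theorem}[Existence and non-existence]\label{T1}
There is $\Lambda\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] Problem \eqref{P} has a solution if $0<\la\le\Lambda$, and none if $\la>\Lambda$.
\item[(b)] For $0<\la\le\Lambda$ it has a minimal solution $\hat u_\la$, and $\hat u_\la<\hat u_\mu$ a.e.\ in $\Om$ if $\la<\mu\le\Lambda$.
\end{itemize}
\end{theorem}

\begin{theorem}[Global multiplicity in the subcritical case]\label{T2}
If $1<r<r^*$, then \eqref{P} has at least two solutions for every $\la\in(0,\Lambda)$.
\end{theorem}

\begin{theorem}[Global multiplicity in the critical case]\label{T3}
Let $p<N$, $r=p^*-1>1$ and
\begin{equation}\label{cond}
sq<p,\qquad N-sq-q\,\frac{N-p}{p}>\frac{N-p}{p}.
\end{equation}
Then \eqref{P} has at least two solutions for every $\la\in(0,\Lambda)$.
\end{theorem}

These statements contain Theorems 1.2--1.4 of \cite{DP}. Both multiplicity theorems there assume $q\ge2$, which forces $r>1$. The critical one also assumes $q\le p$, so that $sq<p$, together with $\frac{3N}{N+3}<p<3$, $s<1-\frac1q$ and
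\[
s<1-\frac1q\Big(\frac{N-p}{p-1}-N\Big(1-\frac qp\Big)\Big),
\quad\text{that is,}\quad
N-sq-q\,\frac{N-p}{p}>\frac{N-p}{p-1}.
\]
This implies \eqref{cond}. The strict inequality in Theorem \ref{T1}(b) holds at every point in the cases covered by the strong comparison principle of \cite{DP}; see Remark \ref{everywhere}.

For $p=q$, condition \eqref{cond} reads $s<1-(N-p)/p^2$. For $p=q=2$ this is $s<(6-N)/4$, so dimensions $3$, $4$ and $5$ are allowed. The same range is mentioned in the introduction of \cite{BBD}, in connection with the energy estimate for the semilinear concave-critical problem.

The proof rests on two uses of the operations $\wedge=\min$ and $\vee=\max$.

\subsection{The minimum with a supersolution}
Let $J$ be the energy, let $\ou$ solve the problem for a larger parameter, and let $u$ minimize $J$ on $\{v\le\ou\}$. Since $J(v\wedge\ou)+J(v\vee\ou)\le J(v)+J(\ou)$, every $v\in X$ satisfies
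\[
J(v)-J(u)\ge J(\ou+w)-J(\ou),\qquad w=(v-\ou)^+ .
\]
The right-hand side does not involve $u$, so there is no need to separate $u$ from $\ou$. It is bounded below by a positive constant on a small sphere $\|w\|_{r+1}=\rho$. This is a strict mountain pass barrier, and the case of zero altitude never occurs.

Minimizing under a supersolution is the variational Perron method \cite[Section I.2]{S}. Splitting a competitor into a truncation and an excess, to prove local minimality directly, goes back to Alama and Tarantello \cite{AT,A}. For semilinear singular problems, local minimality is proved in \cite{H,BV} after separating the solution from the supersolution by a strong maximum principle or a weak Harnack inequality. The lattice inequality itself is classical; see \cite{GM}.

\subsection{The maximum with a bubble}
The usual path in the critical case is $u+tU_\ep$, where $U_\ep$ is an Aubin--Talenti function \cite{Ta,GP,GST,DP}. Its cross terms are responsible for the restriction $\frac{3N}{N+3}<p<3$ in \cite{DP}. We use $u\vee t(U_\ep-b)^+$, which has no cross terms. The familiar gain of order $\ep^{(N-p)/p}$ now comes from the part of the bubble that is hidden below $u$. The estimate uses only that $u$ is bounded, and bounded away from zero, on some ball. Cutting off a bubble by its level is a known device, used for instance in \cite{MPSY}. We do not know of an earlier use of this path for such problems.

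\medskip
Section \ref{S2} sets up the functional and Section \ref{S3} constructs the barrier. Theorem \ref{T1}(a) is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. Appendix \ref{AppA} contains the $L^\infty$ bound. Appendix \ref{AppB} proves Theorem \ref{T1}(b), which is not needed for multiplicity. No result of \cite{DP} is used.

\medskip
\textbf{Notations and standard facts.}
\begin{itemize}
\item We put $m=r+1$ and $d(x)=\operatorname{dist}(x,\R^N\setminus\Om)$, and $\|\cdot\|_t$ is the $L^t$ norm. Inequalities between functions hold a.e. Inequalities in $X^*$ are tested on non-negative functions.

\item To treat both parts of $L$ at once, let $p_1=p$, $p_2=q$, $A_i(\xi)=|\xi|^{p_i-2}\xi$, and
\[
D_1v=\nabla v,\quad d\nu_1=dx,\qquad D_2v(x,y)=v(x)-v(y),\quad d\nu_2=\frac{dx\,dy}{|x-y|^{N+sq}}\ \text{ on }\R^{2N}.
\]
Put $[v]_i=\|D_iv\|_{L^{p_i}(\nu_i)}$ and $\|v\|=[v]_1+[v]_2$. Then $L=E'$, where
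\[
E(v)=\sum_{i=1}^2\frac{[v]_i^{p_i}}{p_i},\qquad
\langle Lu,\varphi\rangle=\sum_{i=1}^2\int A_i(D_iu)\cdot D_i\varphi\,d\nu_i .
\]

\item The space $X$ is reflexive. The subspace $\test$ is dense, since the usual localization, inward translation and mollification converge in both seminorms. By the Sobolev embeddings (see \cite{DPV} for the fractional ones), $X$ embeds compactly in $L^t(\Om)$ for $1\le t<r^*+1$, and
\begin{equation}\label{sob}
\|v\|_m\le C[v]_j
\end{equation}
for at least one $j\in\{1,2\}$. We fix such a $j$ and put $\sigma=p_j$. Thus $\sigma<m$.

\item For $p<N$, $S$ is the best constant in $S\|v\|_{p^*}^p\le\|\nabla v\|_p^p$.
\end{itemize}

\section{Comparison principle and the truncated functional}\label{S2}

Let $T:\R\to\R$ be non-decreasing, piecewise linear and $1$-Lipschitz, with $T(0)=0$. If $v\in X$, then $T(v)\in X$ and
\begin{equation}\label{chain}
D_iT(v)=\theta_i\,D_iv\quad\text{for some function }0\le\theta_i\le1 .
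\end{equation}

\begin{lemma}\label{lattice}
Let $u,v\in X$.
\begin{itemize}
\item[(a)] If $\langle Lu-Lv,(u-v)^+\rangle\le0$, then $u\le v$.
\item[(b)] $E(u\vee v)+E(u\wedge v)\le E(u)+E(v)$.
\item[(c)] The map $v\mapsto v^+$ is continuous on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{chain} and the monotonicity of $A_i$, both integrands are non-negative. So the local one vanishes, which gives $\nabla(u-v)^+=0$.

(b) Apply \eqref{chain} to $(u-v)^+$. This gives
\begin{equation}\label{comb}
D_i(u\vee v)=\theta_iD_iu+(1-\theta_i)D_iv,\qquad D_i(u\wedge v)=(1-\theta_i)D_iu+\theta_iD_iv,
\end{equation}
and (b) follows from the convexity of $|\cdot|^{p_i}$.

(c) Let $v_n\to v$. Along a subsequence, $v_n$ and $D_iv_n$ converge a.e., and $|D_iv_n^+|\le|D_iv_n|$ is dominated in $L^{p_i}(\nu_i)$. Since $\nabla v=0$ a.e.\ on $\{v=0\}$, we have $D_iv_n^+\to D_iv^+$ a.e. Dominated convergence applies.
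\end{proof}

The next lemma lets us handle the singular term without knowing how solutions behave at $\partial\Om$.

\begin{lemma}\label{weight}
Let $u\in X$ and $0\le h\in L^1_{\rm loc}(\Om)$ satisfy $\langle Lu,\varphi\rangle=\int h\varphi$ for all $\varphi\in\test$. Then this identity holds for all $\varphi\in X$, and $X$ embeds compactly in $L^1(h\,dx)$.
\end{lemma}

\begin{proof}
For $\varphi\in\test$, test with $\sqrt{\varphi^2+\eta^2}-\eta$ and let $\eta\downarrow0$. This gives $\int h|\varphi|\le\|Lu\|_{X^*}\|\varphi\|$. By density, both this bound and the identity extend to $X$. If $v_n\weak0$ in $X$, then $|v_n|$ is bounded in $X$ and tends to $0$ in $L^1$. Hence $|v_n|\weak0$, and $\int h|v_n|=\langle Lu,|v_n|\rangle\to0$.
\end{proof}

\begin{lemma}\label{singular}
For each $\la>0$ there is $z_\la\in X$, locally bounded away from zero in $\Om$, with $Lz_\la=\la z_\la^{-\delta}$. Moreover, $\|z_\la\|_m\to0$ as $\la\to0$.
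\end{lemma}

\begin{proof}
On the cone $\{v\in X:v\ge0\}$, the functional $\Phi(v)=E(v)-\frac{\la}{1-\delta}\int v^{1-\delta}$ is continuous, coercive and strictly convex, and its infimum is negative. So it has a unique minimizer $z\not\equiv0$. The same holds with a ball $B\subset\Om$ in place of $\Om$; call that minimizer $z_B$. The function $z\wedge z_B$ is admissible for $B$, so Lemma \ref{lattice}(b) gives
\[
\Phi(z\vee z_B)\le\Phi(z)+\Phi(z_B)-\Phi(z\wedge z_B)\le\Phi(z).
\]
By uniqueness, $z\ge z_B$.

Let $\zeta$ be the minimizer for $B_\rho(0)$. By translation invariance, for each $y$ with $d(y)>\rho$ we have $z(y+\xi)\ge\zeta(\xi)$ for a.e.\ $\xi$. By Fubini's theorem, $z(x)\ge\zeta(\xi)$ for a.e.\ $(x,\xi)\in\{d>2\rho\}\times B_\rho(0)$. Thus $z\ge\operatorname{ess\,sup}\zeta>0$ on $\{d>2\rho\}$, for every $\rho>0$.

We may therefore differentiate $\Phi$ at $z$ in every direction in $\test$, and we get $Lz=\la z^{-\delta}$. By Lemma \ref{weight} we may test with $z$. Then \eqref{sob} gives $\|z\|_m^\sigma\le C\la\|z\|_m^{1-\delta}$, which proves the last claim.
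\end{proof}

As in \cite{GST,DP}, we truncate the singularity at this solution. Fix $\la_0>0$, put $z=z_{\la_0}$, and for $\la\ge\la_0$ define
\begin{gather*}
g(x,t)=\big(t\vee z(x)\big)^{-\delta},\qquad G(v)=\int_\Om\int_0^{v(x)}g(x,t)\,dt\,dx,\\
J_\la(v)=E(v)-\la G(v)-\frac1m\|v^+\|_m^m .
\end{gather*}
Unless stated otherwise, we take $\la_0=\la$ and write $J=J_\la$.

\begin{lemma}\label{functional}
\begin{itemize}
\item[(a)] The functional $G$ is concave and of class $C^1$, and $G'$ is bounded on $X$. If $v_n\weak v$, then $G(v_n)\to G(v)$ and $G'(v_n)\to G'(v)$ in $X^*$.
\item[(b)] For $\la\ge\la_0$, the critical points of $J_\la$ are exactly the solutions of \eqref{P}. A solution $\ou$ of $(P_\mu)$ with $\mu\ge\la$ satisfies $J_\la'(\ou)=(\mu-\la)\ou^{-\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $g$ is continuous and non-increasing in $t$, and $0<g\le z^{-\delta}$. By Lemma \ref{weight}, $X$ embeds compactly in $L^1(z^{-\delta}dx)$. Hence $G$ is concave and weakly sequentially continuous, and it has the bounded G\^ateaux derivative $G'(v)=g(\cdot,v)$. Let $v_n\weak v$ and $\|\varphi_n\|\le1$. Along a subsequence, $v_n\to v$ a.e.\ and $\varphi_n\to\varphi$ in $L^1(z^{-\delta}dx)$. Then
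\[
|\langle G'(v_n)-G'(v),\varphi_n\rangle|\le\int z^{-\delta}|\varphi_n-\varphi|+\int|g(x,v_n)-g(x,v)||\varphi|\to0 .
\]

(b) Let $v$ be a critical point of $J_\la$ or a solution of \eqref{P}. In both cases $Lv$ is given by a function that is at least $\la_0z^{-\delta}=Lz$ on $\{v<z\}$. Lemmas \ref{weight} and \ref{lattice}(a) give $v\ge z$. Thus $g(x,v)=v^{-\delta}$, and the two equations coincide. In the same way $\ou\ge z$, which gives the formula for $J_\la'(\ou)$.
\end{proof}

\section{Minimizers below a supersolution}\label{S3}

\begin{proposition}\label{perron}
Let $0\le\ou\in X$ and $J'(\ou)\ge0$. Then $J$ attains its minimum over $\{v\in X:v\le\ou\}$. Every minimizer $u$ solves \eqref{P} and satisfies $J(u)\le0$.
\end{proposition}

\begin{proof}
On this closed convex set we have $0\le v^+\le\ou$. So $\|v^+\|_m^m$ is bounded there, and it is weakly sequentially continuous by dominated convergence. By Lemma \ref{functional}(a), $J$ is coercive and weakly lower semicontinuous on the set. Hence a minimizer $u$ exists, and $J(u)\le J(0)=0$.

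Let $v\in X$ be arbitrary and put $w=(v-\ou)^+$, so that $v\vee\ou=\ou+w$. The inequality of Lemma \ref{lattice}(b) also holds for $J$, because the lower order terms satisfy it with equality. Since $J(v\wedge\ou)\ge J(u)$ and $G$ is concave,
\begin{equation}\label{key}
J(v)-J(u)\ge J(\ou+w)-J(\ou)\ge\langle J'(\ou),w\rangle+Q(w)-\int_\Om R(\ou,w)\,dx,
\end{equation}
where
\[
Q(w)=E(\ou+w)-E(\ou)-\langle L\ou,w\rangle\ge0,\qquad R(a,b)=\int_0^b\big((a+t)^r-a^r\big)\,dt .
\]
Take $v=u+t\varphi$ with $\varphi\in X$ and $t\downarrow0$. Then $0\le w\le t|\varphi|$, so \eqref{key} gives
\[
J(u+t\varphi)-J(u)\ge-t\int_\Om\big((\ou+t|\varphi|)^r-\ou^r\big)|\varphi|\,dx=o(t).
\]
As $\varphi$ is arbitrary, $J'(u)=0$.
\end{proof}

For a strict supersolution, the same inequality \eqref{key} gives the barrier.

\begin{proposition}\label{barrier}
Let $r>1$, let $\ou$ solve $(P_\mu)$ with $\mu>\la$, and let $u$ be as in Proposition \ref{perron}. Put $\tau=\max\{\sigma,2\}$. There are $c_0,\rho>0$ such that, for $v\in X$,
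\[
\|(v-\ou)^+\|_m\le\rho\quad\Longrightarrow\quad J(v)\ge J(u)+c_0\|(v-\ou)^+\|_m^\tau .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{bounded}, $\ou\le M$ for some $M$. Hence $J'(\ou)\ge c_1:=(\mu-\la)M^{-\delta}$. As $b\to0$, $R(a,b)/b\to0$ uniformly for $a\in[0,M]$. Therefore $R(a,b)\le c_1b+Cb^m$ for these $a$ and all $b\ge0$, and \eqref{key} becomes
\begin{equation}\label{key2}
J(v)-J(u)\ge Q(w)-C\|w\|_m^m,\qquad w=(v-\ou)^+ .
\end{equation}
We bound $Q$ from below using only its $j$-th part and the standard convexity inequality
\[
\tfrac1\sigma|\xi+\eta|^\sigma-\tfrac1\sigma|\xi|^\sigma-|\xi|^{\sigma-2}\xi\cdot\eta\ge c\,(|\xi|+|\eta|)^{\sigma-2}|\eta|^2 .
\]
If $\sigma\ge2$, this gives $Q(w)\ge c[w]_j^\sigma$. If $\sigma<2$, H\"older's inequality gives $Q(w)\ge c[w]_j^2([\ou]_j+[w]_j)^{\sigma-2}$, which is increasing in $[w]_j$. In both cases, \eqref{sob} yields $Q(w)\ge c\|w\|_m^\tau$ whenever $\|w\|_m\le1$. Since $m>\tau$, the claim follows from \eqref{key2}.
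\end{proof}

\section{Existence and non-existence of solutions}\label{S4}

The proof of the following lemma is the truncation argument of \cite{BM,dVW}.

\begin{lemma}\label{limit}
Suppose that $J(v_n)$ is bounded above and $J'(v_n)\to0$. Then, along a subsequence, $v_n\weak v$ in $X$ and $D_iv_n\to D_iv$ a.e.\ for $i=1,2$, where $v$ solves \eqref{P}.
\end{lemma}

\begin{proof}
We have
\[
C+o(\|v_n\|)\ge J(v_n)-\frac1m\langle J'(v_n),v_n\rangle\ge\sum_i\Big(\frac1{p_i}-\frac1m\Big)[v_n]_i^{p_i}-C\|v_n\| .
\]
So $(v_n)$ is bounded, and we may assume that $v_n\to v$ weakly and a.e. In particular, $D_2v_n\to D_2v$ a.e.

Let $\varphi_n=(-1)\vee\big((v_n-v)\wedge1\big)$. Then $\varphi_n\to0$ weakly in $X$ and strongly in $L^m$, so
\[
\langle Lv_n-Lv,\varphi_n\rangle=\langle J'(v_n)+\la G'(v_n)-Lv,\varphi_n\rangle+\int(v_n^+)^r\varphi_n\to0 .
\]
By \eqref{chain}, both integrands on the left are non-negative. Thus, along a subsequence,
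\[
\mathbf 1_{\{|v_n-v|<1\}}\big(A_1(\nabla v_n)-A_1(\nabla v)\big)\cdot(\nabla v_n-\nabla v)\to0\quad\text{a.e.},
\]
which forces $\nabla v_n\to\nabla v$ a.e. A bounded, a.e.\ convergent sequence in $L^t$, $1<t<\infty$, converges weakly. Applying this to $A_i(D_iv_n)$ and $(v_n^+)^r$, we get $J'(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Let $\Lambda$ be the supremum of the $\la>0$ for which \eqref{P} has a solution.

\smallskip
\emph{Step 1: $\Lambda>0$.} Put $\ou=z_{2\la}$ and define $K$ by $(2K)^{r+\delta}=\la$. On $\{\ou>K\}$ we have $L\ou=2\la\ou^{-\delta}\le2^{1+r+\delta}\ou^r$. Since $\|\ou\|_m\to0$ as $\la\to0$, Lemma \ref{bounded} gives $\ou\le2K$ for small $\la$. Then $\ou^r\le\la\ou^{-\delta}$, so $L\ou\ge\la g(x,\ou)+\ou^r$. Proposition \ref{perron} gives a solution.

\smallskip
\emph{Step 2: $\Lambda<\infty$.} We use a test function of Picone type, as in \cite{AH,BF}. Let $\kappa=\max\{p,q\}$ and fix $\varphi\in\test$ with $0\le\varphi\le1$ and $\varphi\not\equiv0$. Given a solution $u$, put
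\[
\psi=\varphi^\kappa(1+u)^{1-\kappa}\in X,\qquad \theta=\frac{\varphi}{1+u}\in[0,1].
\]
Then
\[
A_i(D_iu)\cdot D_i\psi\le|D_iu|^{p_i-1}\theta^{\kappa-1}\big(\kappa|D_i\varphi|-(\kappa-1)\theta|D_iu|\big).
\]
For $i=1$ this is the chain rule. For $i=2$ it is the tangent plane inequality for the convex function $(a,b)\mapsto a^\kappa b^{1-\kappa}$, with $\theta$ evaluated at that one of $x,y$ where $u$ is larger. The right-hand side is positive only where $\theta|D_iu|\le\frac{\kappa}{\kappa-1}|D_i\varphi|$. As $\theta^{\kappa-1}\le\theta^{p_i-1}$, it is at most $C|D_i\varphi|^{p_i}$. Hence
\[
\inf_{t>0}\frac{\la t^{-\delta}+t^r}{(1+t)^{\kappa-1}}\int\varphi^\kappa\le\langle Lu,\psi\rangle\le C\big([\varphi]_1^p+[\varphi]_2^q\big).
\]
Since $r>\kappa-1$, the infimum tends to infinity with $\la$. So $\la$ is bounded.

\smallskip
\emph{Step 3: $0<\la\le\Lambda$.} If $\la<\Lambda$, some $(P_\mu)$ with $\mu>\la$ has a solution $\ou$. By Lemma \ref{functional}(b) and Proposition \ref{perron}, \eqref{P} has a solution of non-positive energy, for any choice of $\la_0\le\la$.

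Now fix $\la_0=\Lambda/2$, let $\la_n\in(\la_0,\Lambda)$ tend to $\Lambda$, and let $u_n$ be such a solution for $\la_n$. Then
\[
J_\Lambda(u_n)\le J_{\la_n}(u_n)\le0,\qquad J_\Lambda'(u_n)=(\la_n-\Lambda)G'(u_n)\to0 .
\]
Lemma \ref{limit} gives a solution of $(P_\Lambda)$.
\end{proof}

\section{Existence of a second solution}\label{S5}

In this section $r>1$ and $0<\la<\Lambda$. We fix a solution $\ou$ of $(P_\mu)$ with $\mu>\la$, and a solution $u$ of \eqref{P} given by Proposition \ref{perron}.

We use the mountain pass theorem in the following form \cite[Theorem 2.2]{BN}, \cite[Theorem 2.9]{W}. Let $J\in C^1(X)$ and let $c$ be the infimum of $\max J\circ\gamma$ over all paths $\gamma$ joining two given points. If $c$ exceeds the values of $J$ at both points, then there is a sequence with $J(v_n)\to c$ and $J'(v_n)\to0$.

\begin{lemma}\label{pass}
Suppose that a continuous path $\gamma$ joins $u$ to a point $e$ with $J(e)<J(u)$, and that either
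\begin{itemize}
\item[(a)] $r<r^*$, or
\item[(b)] $m=p^*$ and $\max J\circ\gamma<J(u)+\frac1NS^{N/p}$.
\end{itemize}
Then \eqref{P} has a solution different from $u$.
\end{lemma}

\begin{proof}
The continuous function $v\mapsto\|(v-\ou)^+\|_m$ vanishes at $u$, and by Proposition \ref{barrier} it exceeds $\rho$ at $e$. So it takes the value $\rho$ on every path from $u$ to $e$, and the mountain pass level satisfies
\[
J(u)<J(u)+c_0\rho^\tau\le c\le\max J\circ\gamma .
\]
Take $v_n$ with $J(v_n)\to c$ and $J'(v_n)\to0$, and let $v$ be the solution given by Lemma \ref{limit}. Along a subsequence, the limits
\[
\ell_i=\lim[v_n-v]_i^{p_i},\qquad \ell=\lim\|v_n^+-v^+\|_m^m
\]
exist. The Brezis--Lieb lemma \cite{BL} states that $\|f_n\|_t^t=\|f\|_t^t+\|f_n-f\|_t^t+o(1)$ if $f_n$ is bounded in $L^t$ and $f_n\to f$ a.e. Apply it to $D_iv_n$ and $v_n^+$. Since $\langle J'(v_n),v_n\rangle\to0=\langle J'(v),v\rangle$, Lemma \ref{functional}(a) gives
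\[
\ell_1+\ell_2=\ell,\qquad c-J(v)=\Big(\frac1p-\frac1m\Big)\ell_1+\Big(\frac1q-\frac1m\Big)\ell_2 .
\]
If $\ell=0$, which is always so in case (a), then $J(v)=c>J(u)$. Otherwise we are in case (b), and $S\ell^{p/p^*}\le\ell_1\le\ell$. This forces $\ell\ge S^{N/p}$ and then $\ell_1\ge S^{N/p}$. Thus $J(v)\le c-\frac1NS^{N/p}<J(u)$. Either way, $v\ne u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0\le\varphi\in\test$, $\varphi\not\equiv0$. Since $m>\max\{p,q\}$, we have $J(t\varphi)\to-\infty$ as $t\to\infty$. Apply Lemma \ref{pass}(a) to the segment from $u$ to $t\varphi$, with $t$ large.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{T3}, so $m=p^*$. Note that \eqref{cond} implies $q<q_s^*<p^*$, so indeed $r=r^*$. Put
\[
\alpha=\frac{N-p}{p-1},\qquad\beta=\frac{N-p}{p}=\alpha-\frac\alpha p .
\]
For a suitable constant $C_{N,p}$, the function $U(x)=C_{N,p}(1+|x|^{p/(p-1)})^{-\beta}$ satisfies $-\Delta_pU=U^{m-1}$ in $\R^N$ and $\|\nabla U\|_p^p=\|U\|_m^m=S^{N/p}$; see \cite{T}. The same is true of $U_\ep(x)=\ep^{-\beta}U(x/\ep)$, and the formula gives
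\begin{equation}\label{decay}
U_\ep(x)\le C\ep^{\alpha/p}|x|^{-\alpha},\qquad|\nabla U_\ep(x)|\le C\ep^{\alpha/p}(\ep+|x|)^{-\alpha-1}.
\end{equation}
Since $\alpha(m-1)>N$, the quantity
\[
I_\ep=\int_{\R^N}U_\ep^{m-1}=\ep^\beta\int_{\R^N}U^{m-1}
\]
is finite.

\begin{lemma}\label{bubble}
Fix $k,b>0$ and let $W=(U_\ep-b)^+$. As $\ep\to0$, $W$ is supported in a ball $B_\varrho(0)$ with $\varrho=C\ep^{1/p}$, and
\[
\int_{\{U_\ep>k\}}|\nabla U_\ep|^p=S^{N/p}-kI_\ep+o(I_\ep),\qquad
\int W^m\ge S^{N/p}-mbI_\ep,\qquad
[W]_2^q=o(I_\ep).
\]
\end{lemma}

\begin{proof}
The claim about the support follows from \eqref{decay}. Testing the equation of $U_\ep$ with $(U_\ep-k)^+$ and rescaling, we get
\[
\int_{\{U_\ep>k\}}|\nabla U_\ep|^p=\int U_\ep^{m-1}(U_\ep-k)^+=S^{N/p}-\ep^\beta\int U^{m-1}\big(\ep^{-\beta}U\wedge k\big).
\]
Monotone convergence gives the first estimate. The second follows from the convexity inequality $((t-b)^+)^m\ge t^m-mbt^{m-1}$ for $t\ge0$.

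For the third, put $\vartheta=(N-sq)/q$. By scaling, a Lipschitz function $f$ supported in a ball of radius $t$ satisfies $[f]_2\le C\operatorname{Lip}(f)\,t^{1+\vartheta}$. Let $t_{-1}=0$ and $t_l=2^l\ep$ for $0\le l\le n$, where $n=O(|\log\ep|)$ is the first index with $t_n\ge\varrho$. Regarding $W$ as a function of the radius, write
\[
W=\sum_{l=0}^nW_l,\qquad W_l(x)=W(|x|\vee t_{l-1})-W(|x|\vee t_l).
\]
The function $W_l$ vanishes for $|x|\ge t_l$, and $\operatorname{Lip}(W_l)\le C\ep^{\alpha/p}t_l^{-\alpha-1}$ by \eqref{decay}. Since $\ep\le t_l\le C\ep^{1/p}$,
\[
[W]_2\le C\ep^{\alpha/p}\sum_{l=0}^nt_l^{\vartheta-\alpha}\le C|\log\ep|\big(\ep^{\vartheta/p}+\ep^{\vartheta-\beta}\big).
\]
The two inequalities in \eqref{cond} say exactly that $q\vartheta/p>\beta$ and $q(\vartheta-\beta)>\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After a translation, $0<a\le u\le M$ on a ball $B\Subset\Om$ centered at $0$; the upper bound comes from Lemma \ref{bounded}. The function $h(t)=t^p/p-t^m/m$ has its only maximum on $[0,\infty)$ at $t=1$, where it equals $1/N$. Fix $T>1$ with $h(T)<0$, and put
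\[
k=\frac aT,\qquad b=\frac{k}{2p\,T^{m-p}},\qquad W=(U_\ep-b)^+,\qquad\gamma(t)=u\vee tW\quad(0\le t\le T).
\]
For small $\ep$, $W$ is supported in $B_\varrho(0)\subset B$. The path $\gamma$ starts at $u$ and is continuous by Lemma \ref{lattice}(c).

We estimate the four terms of $J(\gamma(t))$, using $\{tW>u\}\subset\{U_\ep>k\}$ for the first and \eqref{comb} for the second:
\begin{align*}
[\gamma(t)]_1^p&\le[u]_1^p+t^p\int_{\{U_\ep>k\}}|\nabla U_\ep|^p,&
[\gamma(t)]_2^q&\le[u]_2^q+t^q[W]_2^q,\\
\int\gamma(t)^m&\ge\int u^m+t^m\int W^m-M^m|B_\varrho|,&
G(\gamma(t))&\ge G(u).
\end{align*}
Here $|B_\varrho|=C\ep^{N/p}=o(I_\ep)$. By Lemma \ref{bubble} and the choice of $b$, uniformly for $t\in[0,T]$,
\begin{align*}
J(\gamma(t))-J(u)&\le S^{N/p}h(t)-\Big(\frac kp-bt^{m-p}\Big)t^pI_\ep+o(I_\ep)\\
&\le S^{N/p}h(t)-\frac{k}{2p}\,t^pI_\ep+o(I_\ep).
\end{align*}
For small $\ep$, the last expression is less than $\frac1NS^{N/p}$ on all of $[0,T]$. Indeed, for $t\le\frac12$ we have $h(t)\le h(\frac12)<\frac1N$, and for $t\ge\frac12$ the negative term dominates the error. At $t=T$ the expression is negative. Lemma \ref{pass}(b) gives the second solution.
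\end{proof}

\appendix

\section{$L^\infty$-regularity}\label{AppA}

The proof below is De Giorgi's iteration, and it covers the critical exponent.

\begin{lemma}\label{bounded}
For every $b>0$ there is $\eta>0$ with the following property. Let $K>0$ and $0\le v\in X$. Suppose that $Lv$ is given by a function that is at most $bv^r$ on $\{v>K\}$, and that $\|(v-K)^+\|_m\le\eta$. Then $v\le2K$.

In particular, every solution of \eqref{P} is bounded.
\end{lemma}

\begin{proof}
Let $k_n=(2-2^{-n})K$ and $Y_n=\|(v-k_n)^+\|_m^m$. On $\{v>k_{n+1}\}$ we have $v\le2^{n+2}(v-k_n)$. By \eqref{sob} and \eqref{chain},
\[
Y_{n+1}^{\sigma/m}\le C\langle Lv,(v-k_{n+1})^+\rangle\le Cb\int_{\{v>k_{n+1}\}}v^m\le Cb\,2^{(n+2)m}Y_n ,
\]
with $C$ independent of $K$ and $v$. A non-negative sequence with $Y_{n+1}\le C_1C_2^nY_n^{1+\epsilon}$, where $C_2>1$ and $\epsilon>0$, tends to zero if $Y_0\le C_1^{-1/\epsilon}C_2^{-1/\epsilon^2}$ \cite[Lemma 7.1]{G}. Since $m/\sigma>1$, this gives $v\le2K$ for a suitable $\eta$.

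For a solution of \eqref{P}, take $b=\la+1$ and $K\ge1$ large.
\end{proof}

\section{Minimal solutions}\label{AppB}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Let $\la\le\Lambda$ and $\Psi=E-\la G$, so that $\Psi'(z)=0$. Since $g$ is non-increasing in $t$, Lemma \ref{lattice}(a) shows that $\Psi'(v_1)\le\Psi'(v_2)$ implies $v_1\le v_2$. Put $w_0=z$ and let $w_{n+1}$ minimize the coercive convex functional $v\mapsto\Psi(v)-\int w_n^rv$. Then $\Psi'(w_{n+1})=w_n^r$.

By induction, $w_n\le w_{n+1}\le\ou$ for every $\ou\ge0$ in $X$ with $J'(\ou)\ge0$. Such an $\ou$ exists by part (a). So $w_n$ increases to a limit $\hat u_\la$ in $L^m$, and
\[
J'(w_{n+1})=w_n^r-w_{n+1}^r\to0,\qquad J(w_{n+1})\le\Psi(w_{n+1})\le\int w_n^rw_{n+1}\le\|\ou\|_m^m .
\]
By Lemma \ref{limit}, $\hat u_\la$ is a solution. It lies below every such $\ou$. Hence it is minimal, and $\hat u_\la\le\hat u_\mu$ for $\la<\mu\le\Lambda$.

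It remains to prove strictness. Put $w=\hat u_\mu-\hat u_\la\ge0$ and $H_i=A_i(D_i\hat u_\mu)-A_i(D_i\hat u_\la)$, so that $H_i\cdot D_iw\ge0$. Let $0\le\varphi\in\test$ and $\psi_n=(\varphi-nw)^+$. Then $\psi_n$ decreases to $\varphi\mathbf 1_{\{w=0\}}$. Subtracting the two equations, we get
\[
\sum_i\int H_i\cdot D_i\psi_n\,d\nu_i\longrightarrow(\mu-\la)\int_{\Om\cap\{w=0\}}\hat u_\la^{-\delta}\varphi\,dx .
\]
By \eqref{chain}, $H_i\cdot D_i\psi_n\le|H_i||D_i\varphi|\in L^1(\nu_i)$. Moreover, $\lim_n H_i\cdot D_i\psi_n\le0$ a.e., for the following reasons.
\begin{itemize}
\item For $i=1$, we have $H_1=0$ a.e.\ on $\{w=0\}$, and $\nabla\psi_n=0$ a.e.\ on $\{nw>\varphi\}$.
\item For $i=2$, the limit is zero if $w(x)$ and $w(y)$ are both zero or both positive. If $w(x)=0<w(y)$, it is $H_2\varphi(x)\le0$. The remaining case is symmetric.
\end{itemize}
By Fatou's lemma, the integral on the right is at most zero. So $\Om\cap\{w=0\}$ is a null set.
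\end{proof}

\begin{remark}\label{everywhere}
Suppose that $p>sq$ and that either $p=q$ or $s<1-\frac1q$. This includes all the cases of \cite[Theorem 1.5]{DP}. Then $\hat u_\la<\hat u_\mu$ at every point of $\Om$. For this refinement only, we use the regularity theorem of \cite{DGJ}: if $p>sq$, $0<\delta<1$ and $0\le f\in L^\infty(\Om)$, then a solution in $X$ of $Lv=\mu v^{-\delta}+f$ belongs to $C^{1,\theta}(\overline\Om)$ for some $\theta\in(0,1)$.

Let $v=\hat u_\mu$ and $t<1$. Then
\[
L(tv)=t^{p-1}(\mu v^{-\delta}+v^r)+(t^{q-1}-t^{p-1})(-\Delta_q)^sv .
\]
If $p=q$, the last term vanishes. If $s<1-\frac1q$, it is $O(1-t)$ in $L^\infty$, because $v$ is bounded and Lipschitz on $\R^N$. Since $v^{-\delta}$ is bounded away from zero, $L(tv)\ge\la(tv)^{-\delta}+(tv)^r$ for $t$ close to $1$. Thus $J'(tv)\ge0$, and the proof above gives $\hat u_\la\le t\hat u_\mu$. Both functions are continuous and positive in $\Om$, so the claim follows.
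\end{remark}

\end{document}
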